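# Positronium production at heavy ion colliders to all orders in the charges of both nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the inclusive yield of para- and orthopositronium in collisions of ultrarelativistic nuclei with charge numbers $Z_1$, $Z_2$ and Lorentz factor $\gamma$. Previous results omit terms that are suppressed only by powers of $\ln\gamma^2$. Here the series in both $Z_1\alpha$ and $Z_2\alpha$ is summed, and the cross section at central rapidities is obtained as an explicit integral with corrections of order $1/\gamma$, up to logarithms. It includes the binding of an electron and a positron from different pairs. For orthopositronium we show that the two leading amplitudes interfere even after azimuthal averaging, and we find the distribution at small transverse momenta in closed form. At $p_\perp\approx30$ keV it is about 0.4 (RHIC) and 0.6 (LHC) of the earlier prediction. We also express the three-photon amplitude of orthopositronium photoproduction through elementary functions at any energy. This fixes the single-logarithmic term of the total cross section in the lowest order in $Z\alpha$.

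## 1. Introduction

Parapositronium (para-Ps, $n\,^1S_0$) is created by an even number of photons and orthopositronium (ortho-Ps, $n\,^3S_1$) by an odd number. In the field of a heavy nucleus each additional photon costs only a factor $Z\alpha\approx0.6$. There are three reasons to sum this series completely:

- Heavy ion colliders produce Ps copiously, and the Coulomb corrections (CC) to the yield amount to tens of percent.
- Ortho-Ps is a pure multiphoton signal, with no two-photon contribution.
- One collision can create several $e^+e^-$ pairs, and the Ps yield probes the correlations between the leptons.

The basic calculation is that of Kotkin, Kuraev, Schiller and Serbo [1], who used the photoproduction amplitudes of Refs. [2,3]. They kept the diagrams in which at least one nucleus emits a single photon. They estimated the omitted terms as $(Z\alpha)^2/L^2$ for para-Ps and $(Z\alpha)^2/L$ for ortho-Ps, where $L=\ln\gamma^2$, and gave the integrated CC and the ortho-Ps cross section in the leading logarithmic approximation. Later studies treat the lowest orders in $Z\alpha$ [4,6], take over the same CC [5], or consider photons from three different ions [7]. To our knowledge, multiphoton exchange with both nuclei has not been calculated for Ps.

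More is known for free pairs. The retarded solution of the Dirac equation in the field of two ultrarelativistic nuclei was found in Refs. [8], and it determines the mean number of leptons [9]. The CC with respect to both nuclei were obtained in the leading logarithm in Ref. [10], and the threshold contribution to the CC in Ref. [11]. Fourth-order amplitudes were studied in Ref. [12]. The single-lepton spectrum is not sufficient for Ps, which requires the two-particle distribution at zero relative momentum.

In this paper we obtain that distribution and from it the mean Ps yield, whether or not free pairs accompany the atom. The main result is Eq. (15). The nuclei are treated as pointlike external sources, and corrections of order $\alpha$ without a factor $Z$ are neglected.

We set $m_e=1$, work in the frame where both nuclei have the Lorentz factor $\gamma$, and use

$$\nu_i=Z_i\alpha,\qquad \sigma_0=\frac{\nu_1^2\nu_2^2\alpha^3}{m_e^2},\qquad \Lambda=\ln4\gamma^2 .\tag{1}$$

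The first nucleus moves along $+z$. The Ps has rapidity $Y$ and transverse momentum $\mathbf p=\mathbf q_1+\mathbf q_2$, where $\mathbf q_i$ is supplied by nucleus $i$. Further,

$$\mathbf k_i=\tfrac12\mathbf q_i,\quad \mathbf k=\tfrac12\mathbf p,\quad y_i=\mathbf k_i^2,\quad \tau=\mathbf k^2,\quad x,\tilde x=\frac{\sqrt{1+\tau}}{2\gamma}\,e^{\pm Y},\tag{2}$$

$$S=1+y_1+y_2,\qquad u=1-\frac{2y_2}{S},\qquad v=1-\frac{2y_1}{S}.\tag{3}$$

Except in Appendix C, bold vectors are transverse, $\boldsymbol\sigma=(\sigma_x,\sigma_y)$, and a cross product means its $z$ component.

Section 2 contains the derivation of the cross section. Sections 3 and 4 apply it to para- and ortho-Ps, and Section 5 discusses the results and their limits.

## 2. The inclusive cross section to all orders in both charges

### 2.1 The lepton field after the collision

Let $t_\pm=t\pm z$, and let $\psi_\pm$ be the two-component parts of the Dirac field with $\alpha_z=\pm1$. In a suitable representation the free equation reads

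$$2i\frac{\partial\psi_+}{\partial t_+}=D^\dagger\psi_-,\qquad 2i\frac{\partial\psi_-}{\partial t_-}=D\psi_+,\qquad D=1+i\boldsymbol\sigma\cdot\hat{\mathbf l}.\tag{4}$$

Here $\hat{\mathbf l}$ is the transverse momentum operator, and $D^\dagger D=\kappa^2=1+\hat{\mathbf l}^2$. For $\gamma\to\infty$ the nuclei, located at $\mathbf b_1$ and $\mathbf b_2$, act only on the light fronts [8]:

$$\psi_-\to V_1\psi_-\ \ \text{at } t_-=0,\qquad \psi_+\to V_2\psi_+\ \ \text{at } t_+=0,\qquad V_i=|\boldsymbol\rho-\mathbf b_i|^{-2i\nu_i}.\tag{5}$$

Any free solution can be written as

$$\begin{pmatrix}\psi_+\\ \psi_-\end{pmatrix}=\sum_{\epsilon=\pm}\int d\eta\,\sqrt{\frac{\kappa}{4\pi}}\;e^{-i\epsilon\kappa(t_-e^{\eta}+t_+e^{-\eta})/2}\begin{pmatrix}e^{\eta/2}\\ \epsilon\, e^{-\eta/2}D/\kappa\end{pmatrix}a_\epsilon(\eta).\tag{6}$$

The operator $a_+(\eta,\mathbf l)$ annihilates an electron with rapidity $\eta$ and momentum $\mathbf l$, and $a_-(\eta,\mathbf l)$ creates a positron with rapidity $\eta$ and momentum $-\mathbf l$. They are normalized to $(2\pi)^2\delta(\mathbf l-\mathbf l')\delta(\eta-\eta')$.

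Since Eq. (5) is boost invariant, we use the familiar boost eigenmodes [13], $a_\epsilon(\eta)=\int dw\,e^{iw\eta}a_\epsilon(w)/\sqrt{2\pi}$, and form the combinations

$$X=e^{\pi w/2-i\pi/4}a_++e^{-\pi w/2+i\pi/4}a_-,\qquad X'=e^{-\pi w/2-i\pi/4}a_+-e^{\pi w/2+i\pi/4}a_- .$$

On the light fronts the $\eta$ integral in Eq. (6) is a gamma function. On $t_+=0$ the field $\psi_+$ becomes a superposition of powers $|t_-|^{-1/2-iw}$, with coefficients $P_\pm$ for $t_-\gtrless0$. On $t_-=0$ the field $\psi_-$ is a superposition of $|t_+|^{-1/2+iw}$, with coefficients $Q_\pm$ for $t_+\gtrless0$. Apart from numerical factors depending on $w$ alone,

$$P_+=\kappa^{-iw}X,\quad P_-=i\kappa^{-iw}X',\quad Q_+=U\kappa^{-iw}X',\quad Q_-=iU\kappa^{-iw}X,\tag{7}$$

where $U=D\,\kappa^{-1+2iw}$ is unitary.

Thus $P_+=-iU^\dagger Q_-$ and $Q_+=-iUP_-$. These two relations describe free propagation through the two wedges $|z|>|t|$. Applying Eq. (5) on entering and on leaving each wedge gives

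$$P_+^{\rm out}=-iV_2U^\dagger V_1Q_-^{\rm in},\qquad Q_+^{\rm out}=-iV_1UV_2P_-^{\rm in},$$

or

$$X^{\rm out}=V_2\tilde V_1X^{\rm in},\qquad X'^{\,\rm out}=\tilde V_1V_2X'^{\,\rm in},\qquad \tilde V_1=U^\dagger V_1U .\tag{8}$$

We have dropped an overall conjugation by $\kappa^{iw}$, which cancels in all matrix elements needed below.

In the initial vacuum $\langle XX^\dagger\rangle=e^{\pi w}$, $\langle X'X'^\dagger\rangle=e^{-\pi w}$ and $\langle XX'^\dagger\rangle=1$, with $\delta(w-w')$ understood. By unitarity the collision leaves the first two averages unchanged. It replaces the third by

$$W=V_2\tilde V_1V_2^\dagger\tilde V_1^\dagger .$$

Constant phases of $V_i$ cancel in $W$. Solving for $a_\pm$, we obtain the pair amplitude $\langle a_+a_-^\dagger\rangle$ for two leptons with equal rapidities and equal momenta $\mathbf k$:

$$\mathcal A(\mathbf b)=i\int\frac{dw}{8\pi\cosh^2\pi w}\,\langle\mathbf k|\,e^{\pi w}(1-W)-e^{-\pi w}(1-W^\dagger)\,|-\mathbf k\rangle ,\tag{9}$$

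where $\mathbf b=\mathbf b_1-\mathbf b_2$. The electron density $1-\langle a_+a_+^\dagger\rangle$ and the positron density $\langle a_-a_-^\dagger\rangle$ both equal $(2-W-W^\dagger)/(4\cosh^2\pi w)$. Per unit rapidity this gives

$$\mathcal N(\mathbf l)=\int\frac{dw}{8\pi\cosh^2\pi w}\,\langle\mathbf l|\,[V_2,\tilde V_1]\,[V_2,\tilde V_1]^\dagger\,|\mathbf l\rangle .\tag{10}$$

Both $\mathcal A$ and $\mathcal N$ are $2\times2$ spin matrices.

To make these expressions explicit we use, with $\mathbf t=\mathbf l-\mathbf l'$,

$$\langle\mathbf l|V_i|\mathbf l'\rangle=4\pi i\nu_i\,\frac{\Gamma(1-i\nu_i)}{\Gamma(1+i\nu_i)}\,\frac{|\mathbf t/2|^{2i\nu_i}}{\mathbf t^2}\,e^{-i\mathbf t\cdot\mathbf b_i}.\tag{11}$$

At $\mathbf t=0$ the power is defined by analytic continuation in its exponent. This is the limit of a screened potential, up to a constant phase. The $w$ integration in Eq. (9) is done with

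$$\int dw\,\frac{e^{\pi w-iw\ell}}{\cosh^2\pi w}=\frac{\ell+i\pi}{i\pi\cosh(\ell/2)} .$$

Writing $\mathcal A(\mathbf b)=\int d^2q_1\,(2\pi)^{-2}e^{-i\mathbf q_1\cdot\mathbf b_1-i\mathbf q_2\cdot\mathbf b_2}\mathcal A$, we find

$$\begin{aligned}\mathcal A=-\frac{4\nu_1^2\nu_2^2}{\pi^2}\int\prod_{i=1,2}&\frac{d^2t_i}{|\mathbf t_i|^{2-2i\nu_i}\,|\mathbf q_i-\mathbf t_i|^{2+2i\nu_i}}\\ \times\Big\{&K(\mathbf l_1,\mathbf l_2,\mathbf l_3)\,D^\dagger(\mathbf l_1)D(\mathbf l_2)D^\dagger(\mathbf l_3)D(-\mathbf k)\\ -\,&K(\mathbf l_1',\mathbf l_2,\mathbf l_3')\,D^\dagger(\mathbf k)D(\mathbf l_1')D^\dagger(\mathbf l_2)D(\mathbf l_3')\Big\}.\end{aligned}\tag{12}$$

The momenta and the kernel are

$$\mathbf l_1=\mathbf k-\mathbf t_2,\quad \mathbf l_1'=\mathbf k-\mathbf t_1,\quad \mathbf l_2=\mathbf k-\mathbf t_1-\mathbf t_2,\quad \mathbf l_3=\mathbf q_1-\mathbf t_1-\mathbf k,\quad \mathbf l_3'=\mathbf q_2-\mathbf t_2-\mathbf k,$$

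$$K(\mathbf l_1,\mathbf l_2,\mathbf l_3)=\frac{\ln(\kappa_1^2\kappa_3^2/\kappa_0^2\kappa_2^2)+i\pi}{\kappa_1^2\kappa_3^2+\kappa_0^2\kappa_2^2},\qquad \kappa_j^2=1+\mathbf l_j^2,\quad \kappa_0^2=1+\tau .\tag{13}$$

The expression in braces is bounded, so the integral converges at large $\mathbf t_i$.

### 2.2 Transition to the bound state

The pair distribution varies on the scale $m_e$ in the relative momentum $\mathbf p_{\rm rel}$, while the atomic scale is $\alpha m_e$. The number of atoms is therefore $(2\pi)^3|\psi_n(0)|^2$ times the pair density at $\mathbf p_{\rm rel}=0$. We use

$$\sum_n|\psi_n(0)|^2=\frac{\zeta(3)\alpha^3}{8\pi},\qquad \frac{d^3p_+\,d^3p_-}{\varepsilon_+\varepsilon_-}=2\,d^3p_{\rm rel}\,\frac{d^3p}{\varepsilon}.$$

A normalized spin state is annihilated by $a_-^\dagger\Gamma a_+/\sqrt2$, with a $2\times2$ matrix $\Gamma$. In our representation $\gamma^0$ interchanges $\psi_+$ and $\psi_-$, and $\gamma_5={\rm diag}(\sigma_z,-\sigma_z)$. With the spinors of Eq. (6), $\bar\psi\gamma_5\psi$ then contains $a_-^\dagger\sigma_za_+$. Hence $\Gamma=\sigma_z$ for para-Ps, and the orthogonal matrices $\Gamma=1,\sigma_x,\sigma_y$ describe ortho-Ps.

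The transformation (8) is linear, so Wick's theorem is exact. The mean number of atoms in one collision is

$$\frac{dN_\Gamma}{dY\,d^2p}=\frac{\zeta(3)\alpha^3}{16\pi^2}\Big\{|{\rm tr}\,\Gamma\mathcal A(\mathbf b)|^2+{\rm tr}\big[\Gamma\mathcal N(\mathbf k)\Gamma\mathcal N(-\mathbf k)\big]\Big\}.\tag{14}$$

We call the first term direct production. The second is the coalescence of leptons from different pairs, the QED counterpart of charmonium recombination [14]. It is nonnegative and starts at order $\nu_1^4\nu_2^4$.

### 2.3 Finite Lorentz factor and the accuracy of the result

At a distance $\rho$ from the first nucleus, the duration of its field pulse times the Ps energy is of order $x\rho$. For $x\ll1$, Eq. (5) thus fails only at $\rho\gtrsim1/x$, that is, at $y_1\lesssim x^2$.

The kernel of $U$ has a range of order $1+|w|$, and large $w$ is exponentially suppressed. Consequently $W$ contains $V_1$ only through $V_1(\boldsymbol\rho)V_1^\dagger(\boldsymbol\rho')$ with $|\boldsymbol\rho-\boldsymbol\rho'|\sim1$. At large $\rho$ the one-photon term of this product falls as $1/\rho$ and gives a singularity $1/k_1$ in $\mathcal A$. The multiphoton terms fall as $1/\rho^2$ or faster and give at most $\ln k_1$.

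For the one-photon term the dependence on $\gamma$ is known exactly, because the photon virtuality is $4(y_1+x^2)$. This term has to be multiplied by $y_1/(y_1+x^2)$. The remaining terms change the cross section in the region $y_1\lesssim x^2$ only by $O(x)$ times logarithms, so the same factor may be applied to all of $\mathcal A$. The second nucleus is treated in the same way.

The density $\mathcal N$ falls as $\ln b/b^2$, and the coalescence term needs no cutoff. Finally, Eq. (5) does not apply to leptons moving together with a nucleus. The kernels relating $a_\pm^{\rm out}$ to $a_\pm^{\rm in}$ have their nearest poles at $w=\pm i/2$. States separated from the Ps by a rapidity $\Delta\eta$ therefore enter Eqs. (9) and (10) with weight $e^{-|\Delta\eta|}$, which is again of order $x$ or $\tilde x$.

Integrating Eq. (14) over $\mathbf b$, we arrive at the **inclusive cross section**

$$\boxed{\begin{aligned}\frac{d\sigma_\Gamma}{dY\,d^2p}=\frac{\zeta(3)\alpha^3}{16\pi^2}\bigg\{&\int\frac{d^2q_1}{(2\pi)^2}\left[\frac{y_1y_2}{(y_1+x^2)(y_2+\tilde x^2)}\right]^2|{\rm tr}\,\Gamma\mathcal A|^2\\&+\int d^2b\;{\rm tr}\big[\Gamma\mathcal N(\mathbf k)\Gamma\mathcal N(-\mathbf k)\big]\bigg\}.\end{aligned}}\tag{15}$$

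It holds to all orders in $\nu_1$ and $\nu_2$. By the above power counting, its relative corrections are of order $x,\tilde x\sim e^{|Y|}/\gamma$, up to logarithms. For ortho-Ps at small $\tau$ they are of order $x/\sqrt\tau$ and $\tilde x/\sqrt\tau$.

### 2.4 Terms with a single photon from one nucleus

These terms can be evaluated in closed form. Define

$$F_i(u)=\frac{\pi\nu_i}{\sinh\pi\nu_i}\,{}_2F_1(i\nu_i,-i\nu_i;1;u^2),\qquad G_i(u)=\frac{\pi\nu_i\,u}{\sinh\pi\nu_i}\,{}_2F_1(1+i\nu_i,1-i\nu_i;2;u^2).$$

Put $V_1=e^{i\chi_1}$ with $\chi_1(\mathbf q)=4\pi\nu_1/\mathbf q^2$, and $\tilde\chi_1=U^\dagger\chi_1U$. To first order in $\nu_1$, the operator in Eq. (9) is $V_2\tilde\chi_1V_2^\dagger-\tilde\chi_1$, integrated with the weight $dw/(4\pi\cosh\pi w)$. With $\mu^2=1+y_1$,

$$\int\frac{dw\,\langle\mathbf l+\mathbf k_1|\tilde\chi_1|\mathbf l-\mathbf k_1\rangle}{4\pi\cosh\pi w}=\frac{\nu_1}{\mathbf q_1^2}\left[1-\frac{\mathbf q_1^2/2+i\boldsymbol\sigma\cdot\mathbf q_1-i\sigma_z\,\mathbf q_1\times\mathbf l}{\mathbf l^2+\mu^2}\right].$$

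The unit term commutes with $V_2$ and cancels. The rest requires the photoproduction integrals at equal lepton momenta, which are known [2,3]:

$$\langle\mathbf k_2|V_2\frac{1}{\hat{\mathbf l}^2+\mu^2}V_2^\dagger|-\mathbf k_2\rangle=-\frac{4\pi\nu_2^2G_2(u)}{S^2},\qquad \langle\mathbf k_2|V_2\frac{\hat{\mathbf l}}{\hat{\mathbf l}^2+\mu^2}V_2^\dagger|-\mathbf k_2\rangle=-\frac{4\pi i\nu_2\,\mathbf q_2F_2(u)}{\mathbf q_2^2\,S}.$$

To first order in $\nu_2$ the operator is $\chi_2-\tilde V_1\chi_2\tilde V_1^\dagger$. Its matrix element follows from the previous one by the substitutions $1\leftrightarrow2$ and $\boldsymbol\sigma\to-\boldsymbol\sigma$, a change of sign, and multiplication by $D^\dagger(\mathbf k)/\kappa_0$ on both sides. Adding the two results and counting the Born term once gives

$$\mathcal A_0=\pi\nu_1\nu_2\left\{\sigma_z\frac{\mathbf k_1\times\mathbf k_2}{S\,y_1y_2}\big[F_2(u)+F_1(v)-1\big]+\frac{2}{S^2}\big[\nu_2G_2(u)\Theta_1+\nu_1G_1(v)\Theta_2\big]\right\},\tag{16}$$

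$$\Theta_1=1+\frac{i\boldsymbol\sigma\cdot\mathbf k_1}{y_1},\qquad \Theta_2=1+\frac{i\boldsymbol\sigma\cdot\mathbf k_2}{y_2}+\frac{2\,\mathbf k_1\cdot\mathbf k_2}{y_2(1+\tau)}\,(1-i\boldsymbol\sigma\cdot\mathbf k).$$

As a check, setting $F_i=1$ in Eqs. (15) and (16) reproduces the Born cross section of Ref. [1], including its normalization.

The difference $\mathcal A-\mathcal A_0$ involves at least two photons from each nucleus. After integration over $\mathbf p$, this difference and the coalescence term contribute $\zeta(3)\sigma_0R_\Gamma$ to $d\sigma_\Gamma/dY$, where

$$R_\Gamma=\int\frac{d^2p}{16\pi^2\nu_1^2\nu_2^2}\left\{\int\frac{d^2q_1}{(2\pi)^2}\Big(|{\rm tr}\,\Gamma\mathcal A|^2-|{\rm tr}\,\Gamma\mathcal A_0|^2\Big)+\int d^2b\;{\rm tr}\big[\Gamma\mathcal N(\mathbf k)\Gamma\mathcal N(-\mathbf k)\big]\right\}.\tag{17}$$

By the estimates of Sec. 2.3 this integral needs no cutoff, so it is independent of $\gamma$ and $Y$. We write $R_{\rm para}$ for $\Gamma=\sigma_z$ and $R_{\rm ortho}$ for the sum over the other three matrices. Charge parity gives $R_{\rm para}=O(\nu^2)$ and $R_{\rm ortho}=O(\nu^4)$.

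## 3. Production of para-Ps

For $y_0\gg x^2$ we have $\int_0^{y_0}y\,dy/(y+x^2)^2=\ln(y_0/x^2)-1$. The factor in Eq. (15) is therefore equivalent to the sharp cuts $y_1>e\,x^2$ and $y_2>e\,\tilde x^2$. Near either cut $1+\tau=S$, so the cuts become

$$s_i\equiv\frac{y_i}{S}>e^{-\ell_i-1},\qquad \ell_{1,2}=\Lambda\mp2Y-2 .\tag{18}$$

After azimuthal integration, the contribution of $\mathcal A_0$ to $d\sigma/dY$ is

$$\frac{\zeta(3)\sigma_0}{2}\int\frac{dy_1dy_2}{y_1y_2S^2}\Big[1+(F_2^2-1)+(F_1^2-1)+2(1-F_1)(1-F_2)\Big].$$

The first term of the integral equals

$$\int_{s_1+s_2<1}\frac{ds_1ds_2}{s_1s_2}\,(1-s_1-s_2)=\ell_1\ell_2+1-\frac{\pi^2}{6}.$$

In the second term we substitute $y_2=(1+y_1)\xi$, so that $u=(1-\xi)/(1+\xi)$, and use

$$\int\frac{dy_1}{y_1(1+y_1)^2}=\ell_1-\ln(1+\xi).\tag{19}$$

The third term is symmetric to the second. The **rapidity distribution** is thus

$$\begin{aligned}\frac{d\sigma_{\rm para}}{dY}=\zeta(3)\sigma_0\Big\{&\tfrac12\ell_1\ell_2-C(\nu_2)\ell_1-C(\nu_1)\ell_2+\frac{6-\pi^2}{12}\\&+C_1(\nu_1)+C_1(\nu_2)+I_s+R_{\rm para}\Big\},\end{aligned}\tag{20}$$

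where

$$\{C,\,C_1\}=\int_0^\infty\frac{[1-F^2(u)]\,\{1,\ \ln(1+\xi)\}}{2\xi(1+\xi)^2}\,d\xi,\qquad I_s=\int\frac{dy_1dy_2}{y_1y_2S^2}\,[1-F_2(u)][1-F_1(v)].$$

The last integral converges because $F_i(\pm1)=1$. The function $C(\nu)$ is that of Refs. [1,2]. The second line of Eq. (20) supplies the constant part of the CC, which lies beyond the accuracy of Ref. [1].

## 4. Production of ortho-Ps

### 4.1 The rapidity distribution and the interference term

For the triplet states the contribution of $\mathcal A_0$ to $d\sigma/dY$ is

$$\frac{4\zeta(3)\sigma_0}{\pi^2}\int\frac{d^2k_1\,d^2k_2}{S^4}\;\tfrac12{\rm tr}\,\mathcal T^\dagger\mathcal T,\qquad \mathcal T=\nu_2G_2(u)\Theta_1+\nu_1G_1(v)\Theta_2,\tag{21}$$

with the cuts (18). From Eq. (16), using $1+\tau=S+2\,\mathbf k_1\cdot\mathbf k_2$,

$$\tfrac12{\rm tr}\,\Theta_i^\dagger\Theta_i=1+\frac1{y_i},\qquad \tfrac12{\rm tr}\,\Theta_1^\dagger\Theta_2=1+\frac{S\,\mathbf k_1\cdot\mathbf k_2}{y_1y_2\,(S+2\,\mathbf k_1\cdot\mathbf k_2)} .$$

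The diagonal terms are integrated with Eq. (19). In the cross term, the azimuthal average of $1/(S+2\,\mathbf k_1\cdot\mathbf k_2)$ is $1/(S\delta)$, where $\delta=\sqrt{u+v-uv}$. This gives

$$\Big\langle\tfrac12{\rm tr}\,\Theta_1^\dagger\Theta_2\Big\rangle_\varphi=1-\frac{u+v}{\delta(1+\delta)} .$$

With $dy_1dy_2/S^4=(u+v)\,du\,dv/8$ we obtain the **rapidity distribution**

$$\begin{aligned}\frac{d\sigma_{\rm ortho}}{dY}=\zeta(3)\sigma_0\Big\{&4\nu_2^2\big[B(\nu_2)\ell_1-B_1(\nu_2)\big]+4\nu_1^2\big[B(\nu_1)\ell_2-B_1(\nu_1)\big]\\&+8\nu_1\nu_2I+R_{\rm ortho}\Big\}.\end{aligned}\tag{22}$$

Here

$$\{B,\,B_1\}=\int_0^\infty\frac{G^2(u)\,\{1,\ \ln(1+\xi)\}}{(1+\xi)^4}\,d\xi,$$

where $B(\nu)$ is the function of Refs. [1,2], with $B(0)=2-2\ln2$, and

$$I=\frac18\int_{|u|,|v|<1,\ u+v>0}du\,dv\;G_2(u)G_1(v)\,(u+v)\left[1-\frac{u+v}{\delta(1+\delta)}\right].\tag{23}$$

In Ref. [1] this interference was stated to vanish after azimuthal averaging. It does not. In Appendix A we prove that for all $\nu_1,\nu_2$

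$$0<I<0.016 .\tag{24}$$

It is of the same order in $\nu$ as the main term, but it changes $d\sigma/dY$ at the RHIC by only about 0.5% or less. Its effect on the transverse momentum distribution is much larger.

### 4.2 Small transverse momenta

Let $\nu_1=\nu_2=\nu$. Space inversion about the midpoint between the nuclei leaves the external field and the initial vacuum unchanged, while an $S$-state of Ps at rest has negative parity. Hence **the direct amplitude for Ps at rest vanishes** for every impact parameter and to all orders in $\nu$. The yield at this point is due entirely to coalescence.

The zero is visible in Eq. (12): at $\mathbf k=0$ the two terms cancel after the substitution $\mathbf t_1\leftrightarrow-\mathbf t_2$ in one of them. This is the two-source interference that Klein and Nystrand found for vector mesons [15].

Now consider $x^2,\tilde x^2\ll\tau\ll1$. Because of this cancellation, the $\mathbf k_1$ integral in Eq. (15) is dominated by $k_1\sim k_2\sim\sqrt\tau$. There $\mathcal A_0$ is of order $\tau^{-1/2}$, while $\mathcal A-\mathcal A_0$ is at most logarithmic and can be dropped. We may also replace $\Theta_i$ by $i\boldsymbol\sigma\cdot\mathbf k_i/y_i$ and use the limit [2]

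$$G(u)\to\ln\frac1{4y_2}-2f(\nu),\qquad f(\nu)=\nu^2\sum_{n=1}^\infty\frac1{n(n^2+\nu^2)} .$$

The resulting integral is calculated in Appendix B. For direct production it gives

$$\frac{d\sigma^{\rm dir}_{\rm ortho}}{dY\,d\tau}=8\zeta(3)\nu^2\sigma_0\Big\{\lambda^2\big[\ln(4\gamma^2\tau)-1\big]+6\zeta(3)\Big\},\qquad \lambda=\ln\frac1{4\tau}-2f(\nu).\tag{25}$$

This formula is exact in $\nu$ up to terms that vanish with $\tau$, $x^2/\tau$ and $\tilde x^2/\tau$. Coalescence adds a term of order $\nu^4\sigma_0$ that stays finite as $\tau\to0$.

The corresponding limit of Ref. [1] has $\lambda^2(\ln4\gamma^2-2)$ in the braces. That expression omits both the interference and the transverse momentum of the single photon. At $\tau=10^{-3}$, or $p_\perp=32$ keV, Eq. (25) is 0.36 of it for Au–Au collisions ($\gamma=108$, $f=0.313$). For Pb–Pb collisions ($\gamma=3000$, $f=0.332$) the ratio is 0.64.

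### 4.3 The total cross section

The total cross section also receives contributions from Ps that is slow with respect to one of the nuclei. We treat this region as Lee and Milstein did for free pairs [11], and take identical nuclei.

Let $\sigma_\gamma(\omega)$ be the cross section of $\gamma+A\to$ ortho-Ps $+A$ at photon energy $\omega$ in the rest frame of the nucleus. Its high-energy limit is $\sigma_\infty=4\pi\zeta(3)\nu^4\alpha^4B(\nu)$ [2]. For $1\ll\omega\ll\gamma^2$, the integration over the photon virtuality multiplies $\sigma_\infty$ by

$$\frac{Z^2\alpha}{\pi}\,\frac{d\omega}{\omega}\left[2\ln\frac{4\gamma^2}{\omega}-2\right].$$

For $\omega\sim1$ only nearly real photons give a large logarithm. The same expression then multiplies $\sigma_\gamma(\omega)$, up to a bounded term in the bracket.

We integrate over $\omega>2$ and double the result to account for the two nuclei. The last two terms of Eq. (22) are constant over a rapidity interval $\mathcal L+O(1)$, where $\mathcal L=\ln2\gamma^2$. Altogether,

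$$\sigma_{\rm ortho}=8\zeta(3)\nu^2\sigma_0\left\{B\mathcal L^2+\Big[2(c-1)B+I+\frac{R_{\rm ortho}}{8\nu^2}\Big]\mathcal L+O(1)\right\},\tag{26}$$

$$c=\int_2^\infty\frac{d\omega}{\omega}\left[\frac{\sigma_\gamma(\omega)}{\sigma_\infty}-1\right].\tag{27}$$

In the lowest order in $\nu$ the term $R_{\rm ortho}/\nu^2$ drops out. The ratio $\sigma_\gamma/\sigma_\infty$ in this order is derived in Appendix C for all energies, see Eq. (C5). The coefficient of $\mathcal L$ in the three-photon cross section is thereby reduced to two double integrals of elementary functions.

Equation (26) also shows that the leading logarithmic result has corrections of relative order $1/L$ with no additional factor $\nu^2$.

## 5. Discussion

1. Equations (10), (12) and (15) give the inclusive para- and ortho-Ps cross sections to all orders in both nuclear charges, for Ps energies well below $2m_e\gamma$. They contain the terms that limited the accuracy of Ref. [1], and the remaining corrections in the external field problem fall as a power of $\gamma$. The rapidity distributions are the polynomials in logarithms (20) and (22).

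2. Two effects are absent from the earlier treatment. One is the coalescence of leptons from different pairs, which is the only source of Ps at rest in collisions of identical nuclei. The other is the interference of the two leading ortho-Ps amplitudes. Together with the photon transverse momentum, it changes the distribution at small $p_\perp$ already in the leading logarithm, Eq. (25).

3. The results (24) and (25) and the amplitude (C3) are in closed form. The constants $B_1$, $C_1$, $I$, $I_s$, $R_\Gamma$ and $c$ are given as convergent integrals, which we have not evaluated numerically. For this reason we quote no new total event rates.

4. The threshold constant $c$ has been found only in the lowest order in $\nu$. Its higher orders, and the analogous constant in the CC for para-Ps, require Dirac–Coulomb wave functions at $\omega\sim m_e$. They affect the total cross sections but not Eq. (15). We have also left out radiative corrections, including the separate channel $\gamma\gamma\to$ ortho-Ps $+\gamma$, which may matter for light nuclei.

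## Appendix A: Bounds on the integral $I$

The Taylor coefficient of $u^{2n+1}$ in $G(u)$ is

$$\frac1{n+1}\prod_{j>n}\Big(1+\frac{\nu^2}{j^2}\Big)^{-1}.$$

Hence $G$ is odd, and $0<G(u)\le-\ln(1-u^2)/u$ for $0<u<1$.

Let $\mathcal K(u,v)=(u+v)-(u+v)^2/[\delta(1+\delta)]$, which is symmetric in $u$ and $v$. Dividing the domain of Eq. (23) into $u>|v|$ and $v>|u|$ gives

$$I=\frac18\int_0^1du\int_0^uds\,\big[G_1(u)G_2(s)+G_2(u)G_1(s)\big]\,\Delta,\qquad \Delta=\mathcal K(u,s)-\mathcal K(u,-s).$$

Put $\delta_\pm^2=u\pm s(1-u)$. Since $\delta_-\le\delta_+$ and $\delta_+(1+\delta_+)>2u$,

$$\Delta\ge2s-\frac{4us}{\delta_+(1+\delta_+)}>0 .$$

This proves $I>0$.

For the upper bound, use $1-\delta_\pm^2=(1-u)(1\mp s)$ to write $\Delta=2s(1-u)-(r_+-r_-)$, with

$$r_\pm=\frac{1-u}{2}\,\big[(1\mp s)(u\pm s)\big]\;\frac{u\pm s}{\delta_\pm^2}\;\left[1-\frac1{(1+\delta_\pm)^2}\right].$$

Each of the last three factors is at least as large for the upper sign as for the lower one. Thus $r_+\ge r_-$ and $\Delta\le2s(1-u)$.

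The series of $-\int_0^u\ln(1-s^2)\,ds$ has positive coefficients and begins with $u^3$, so this integral does not exceed $(2-2\ln2)u^3$. Therefore

$$I\le-(1-\ln2)\int_0^1u^2(1-u)\ln(1-u^2)\,du=(1-\ln2)\Big(\frac{37}{72}-\frac23\ln2\Big)<0.016 .$$

## Appendix B: Derivation of Eq. (25)

Represent $\mathbf k_1/|\mathbf k|$ and $\mathbf k_2/|\mathbf k|$ by complex numbers $z$ and $1-z$. Put $a=|z|^2$ and $b=|1-z|^2$. Equation (21) gives $d\sigma/dY\,d\tau=4\zeta(3)\nu^2\sigma_0J$, where

$$J=\int\frac{d^2z}{\pi}\,\frac{|\lambda-g|^2}{ab},\qquad g=z\ln a+(1-z)\ln b .$$

We use the standard integral

$$H(r,s)=\int\frac{d^2z}{\pi}\,a^{r-1}b^{s-1}=\frac{\Gamma(r)\Gamma(s)\Gamma(1-r-s)}{\Gamma(1-r)\Gamma(1-s)\Gamma(r+s)}=\frac1r+\frac1s+2\zeta(3)(r+s)^2+\dots$$

Only the $\lambda^2$ term of $J$ needs the cuts, which are $a>e\,x^2/\tau$ and $b>e\,\tilde x^2/\tau$. Since $H$ has no constant term, the coefficient of $\lambda^2$ is

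$$\ln\frac{\tau}{e\,x^2}+\ln\frac{\tau}{e\,\tilde x^2}=2\big[\ln(4\gamma^2\tau)-1\big].$$

The term linear in $\lambda$ is proportional to $\int d^2z\,{\rm Re}\,z\,\ln a/(ab)$. This integral changes sign under $z\to1/\bar z$ and so vanishes.

The remaining integrand is

$$\frac{|g|^2}{ab}=\frac{\ln a\ln b}{ab}+\frac{\ln a\,\ln(a/b)}{b}+\frac{\ln b\,\ln(b/a)}{a}.$$

Its first part gives $\partial_r\partial_sH=4\zeta(3)$ at $r,s\to0$. Its second part gives $\partial_r(\partial_r-\partial_s)H(1+r,s)$, where

$$H(1+r,s)=\frac{r^2H(r,s)}{(r+s)^2}=\frac1s-\frac1{r+s}+2\zeta(3)r^2+\dots,$$

and so also equals $4\zeta(3)$. The third part equals the second by symmetry. Hence $J=2\lambda^2[\ln(4\gamma^2\tau)-1]+12\zeta(3)$.

## Appendix C: The three-photon amplitude at arbitrary energy

Here vectors are three-dimensional and refer to the rest frame of the nucleus. The photon has momentum $\boldsymbol\omega$ and polarization $\mathbf e$. Each lepton has energy $E=\omega/2$ and momentum $\mathbf p$. The two Coulomb photons carry $\mathbf l_1+\mathbf l_2=\mathbf q=2\mathbf p-\boldsymbol\omega$. Define

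$$h=-\boldsymbol\omega\cdot\mathbf q=\tfrac12(q^2+4),\qquad t=\mathbf l_1\cdot\mathbf l_2,\qquad d_i=2\mathbf p\cdot\mathbf l_i-\mathbf l_i^2+i0=\boldsymbol\omega\cdot\mathbf l_i+t+i0 .$$

The lepton denominators are $d_i$ and $-h$.

We project on the triplet state by $v\bar u\to\hat\epsilon\,(\hat p+1)$, with a real polarization vector $\epsilon$. When both Coulomb photons are attached to one lepton, one quarter of the trace is

$$N(\mathbf l)=-N_0+(\boldsymbol\epsilon\cdot\mathbf q)(\mathbf e\cdot\mathbf l)-(\boldsymbol\epsilon\cdot\mathbf l)(\mathbf e\cdot\mathbf q)+(\boldsymbol\epsilon\cdot\mathbf e)(\boldsymbol\omega\cdot\mathbf l).$$

When they are attached to different leptons, it is

$$N'=N_0-(\boldsymbol\epsilon\cdot\mathbf e)\,t+(\boldsymbol\epsilon\cdot\mathbf l_1)(\mathbf e\cdot\mathbf l_2)+(\boldsymbol\epsilon\cdot\mathbf l_2)(\mathbf e\cdot\mathbf l_1).$$

In both expressions $N_0=\omega^2\,\boldsymbol\epsilon\cdot\mathbf e-[\boldsymbol\epsilon\cdot(\boldsymbol\omega+\mathbf q)](\mathbf e\cdot\mathbf q)$. Up to a constant factor the amplitude is

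$$\int\frac{d^3l_1}{\mathbf l_1^2\mathbf l_2^2}\left[\frac{N'}{d_1d_2}-\frac{N(\mathbf l_1)}{h\,d_1}-\frac{N(\mathbf l_2)}{h\,d_2}\right]=-\frac2h\,\boldsymbol\epsilon\cdot\mathbf A .$$

Denote by $\langle\cdots\rangle$ the integral with the measure $d^3l_1/(\mathbf l_1^2\mathbf l_2^2d_1d_2)$. Bringing the three terms to this common denominator gives

$$\mathbf A=T\big[(\boldsymbol\omega+\mathbf q)(\mathbf e\cdot\mathbf q)-\omega^2\mathbf e\big]+\mathbf e\,T_{\omega\omega}+\mathbf q\,T_{e\omega}-(\mathbf e\cdot\mathbf q)\,\mathsf T\boldsymbol\omega-h\,\mathsf T\mathbf e .\tag{C1}$$

The symmetric tensor $\mathsf T^{ij}=\langle l_1^il_2^j\rangle$ is infrared finite. We write $T={\rm tr}\,\mathsf T=\langle t\rangle$, $T_{e\omega}=\mathbf e\cdot\mathsf T\boldsymbol\omega$, and so on. The normal to the plane of $\boldsymbol\omega$ and $\mathbf q$ is an eigenvector of $\mathsf T$. The tensor is therefore fixed by $T$ and by

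$$T_{\omega\omega}=\langle(d_1-t)(d_2-t)\rangle,\qquad T_{\omega q}=\langle(d_1-t)(\mathbf l_2^2+t)\rangle,\qquad T_{qq}=\langle(\mathbf l_1^2+t)(\mathbf l_2^2+t)\rangle .$$

Put $d=d_1+d_2$ and $n=\mathbf l_1^2+\mathbf l_2^2$. From $2t=d+h=q^2-n$ it follows that

$$2t=\frac{q^2d+hn}{q^2-h},\qquad 4t^2=\frac{q^4d+h^2n}{q^2-h}-dn .\tag{C2}$$

Only integrals of the Dalitz type [16] remain. Those with two denominators follow from

$$\int\frac{d^3l}{(\mathbf l^2+\mu_1^2)[(\mathbf l-\mathbf r)^2+\mu_2^2]}=\frac{2\pi^2}{r}\arctan\frac r{\mu_1+\mu_2}.$$

With $s=|\boldsymbol\omega-\mathbf p|=\sqrt{p^2+h}$ they are

$$\langle d_1d_2\rangle=\beta_q=\frac{\pi^3}q,\qquad \langle\mathbf l_1^2\mathbf l_2^2\rangle=\beta_E=\frac{\pi^2}{2E}\Big(\pi+i\ln\frac{E+p}{E-p}\Big),$$

$$\langle d_1\mathbf l_2^2\rangle=\beta_s=-\frac{\pi^2}s\Big(\pi+i\ln\frac{s+p}{s-p}\Big).$$

There is also the infrared divergent integral $j=\int d^3l_1/(\mathbf l_1^2d_1)$, and $\langle dn\rangle=2j+2\beta_s$.

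The integrals with three denominators differ from $j$ by

$$\int\frac{d^3l_1}{\mathbf l_1^2d_1}\left[\frac{Q(0)}{Q(\mathbf l_1)}-1\right],\qquad Q=\mathbf l_2^2\ \text{ or }\ d_2 .$$

The inversion $\mathbf l_1\to\mathbf l_1/\mathbf l_1^2$ makes $d_1$ linear. Integration transverse to $\mathbf p$ then gives a logarithm, and the last integration is done by residues. The result is $(i\pi^2/p)\ln(1-2\,\mathbf p\cdot\mathbf q/|Q(0)|)$, where $2\,\mathbf p\cdot\mathbf q=q^2-h$. Thus

$$q^2\langle d\rangle=2(j-\lambda_1),\qquad -h\langle n\rangle=2(j-\lambda_2),\qquad \lambda_1=\frac{i\pi^2}p\ln\frac{q^2}h,\quad \lambda_2=\frac{i\pi^2}p\ln\frac h4 .$$

On substitution into Eq. (C2) the divergent integral $j$ cancels, and we obtain

$$\begin{aligned}T&=\frac{\lambda_2-\lambda_1}{h-4},& T_{\omega\omega}&=\beta_q+\tfrac12(\beta_s+hT+\lambda_1),\\ T_{\omega q}&=\tfrac12(\beta_s-hT-\lambda_2),& T_{qq}&=\beta_E+\tfrac12(\beta_s+q^2T+\lambda_2).\end{aligned}\tag{C3}$$

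The flux and the phase space give $d\sigma_\gamma\propto|\boldsymbol\epsilon\cdot\mathbf A|^2d\xi/(E^2h^2)$, with $\xi=q^2/4$ and a coefficient independent of energy. For $E\to\infty$ at fixed $\xi$ we have $\mathbf A\to-\omega^2T\mathbf e$, and hence

$$\frac{|\mathbf A|}{\pi^2Eh}\to\frac1{|1-\xi^2|}\ln\frac{(1+\xi)^2}{4\xi}.\tag{C4}$$

This is the known high-energy amplitude [2], which checks the calculation and fixes the normalization. Summing over the Ps polarizations and averaging over the two photon polarizations, we find

$$\frac{\sigma_\gamma(\omega)}{\sigma_\infty}=\frac1{2\pi^4B(0)E^2}\int_{(E-p)^2}^{(E+p)^2}\frac{d\xi}{h^2}\sum_{\mathbf e}\Big(|\mathbf A|^2+|\mathbf p\cdot\mathbf A|^2\Big).\tag{C5}$$

The corrections to the limit (C4) decrease as a power of $E$, so the integral (27) converges.
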